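\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bt}{\mathbf{t}}

\title{A Short Proof of the Fattened Warning's Second Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Clark's version of Warning's Second
Theorem, in which both the inputs and the outputs of a polynomial system over
a finite local principal ring are restricted. The argument stays inside the
finite ring. Its only tools are division by monic polynomials and the bound on
the number of roots of a polynomial over a field. The method also extends the
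theorem to all finite local rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and Terminology}

Rings are commutative with identity. We write $\bt=(t_1,\ldots,t_n)$ and give
the zero polynomial degree $0$. For a subset $B$ and an ideal $I$ of a ring,
``$y\in B \pmod{I}$'' stands for $y\in B+I$. A nonempty finite subset of a ring
satisfies \textbf{Condition (F)} if the difference of any two distinct elements
is a unit. In a local ring $(\rr,\pp)$ this says that its elements are pairwise
incongruent modulo $\pp$.

Given nonempty finite sets $A_1,\ldots,A_n$, we always put $a_i=\#A_i$ and
$\bA=\prod_{i=1}^n A_i$. For an integer $D\geq 0$, let
\[
M(D)=\min\Big\{\prod_{i=1}^n(a_i-e_i)\ \Big|\ e_i\in\Z,\ 0\leq e_i<a_i,\
\sum_{i=1}^n e_i\leq D\Big\}.
\]
This is a positive, nonincreasing function of $D$. Increasing an $e_i$ lowers
the product, so the minimum is attained with $\sum e_i=D$ when
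$D\leq\sum(a_i-1)$, and equals $1$ otherwise. Hence $M(D)$ is exactly the
quantity $\mm(a_1,\ldots,a_n;\sum a_i-D)$ of \cite{CFS17,Cl15}.

Let $(\rr,\pp)$ be a finite local principal ring, with $\pp=(\pi)$. Its
\textbf{length} is the least $v$ with $\pi^v=0$. Every element of $\rr$ is a
unit times a power of $\pi$, and the ideals $\pp^0,\ldots,\pp^v$ are distinct.
Therefore, for $y\in\rr$ and $1\leq w\leq v$,
\begin{equation}\label{CANCEL}
\pi y\in\pp^{w}\iff y\in\pp^{w-1}.
\end{equation}

\subsection{Prior Results}

The starting point is the following theorem of 1935.

\begin{thm}[Warning's Second Theorem \cite{Wa35}]
Suppose that polynomials $f_1,\ldots,f_r\in\F_q[\bt]$, whose degrees sum to
$d<n$, have a common zero in $\F_q^n$. Then they have at least $q^{n-d}$.
\end{thm}

\noindent
It sharpens Chevalley's result \cite{Ch35} that such a system never has exactly
one solution. Schanuel \cite{Sc74}, Wilson \cite{Wi06}, Schauz \cite{Sc08} and
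Brink \cite{Br11} extended Chevalley's result to congruences modulo prime powers
with restricted variables. Clark, Forrow and Schmitt \cite{CFS17} did the same
for Warning's bound, by means of the Alon--F\"uredi Theorem \cite{AF93}.
Sets of permitted outputs were studied for linear congruences by Alon, Friedland
and Kalai \cite{AFK84}; see also Varga \cite{Va14}.

\subsection{The Main Theorem}

Clark combined these directions in one result, which he stated in two forms.

\begin{thm}[{Clark \cite[Thm.~1.6]{Cl15}}]\label{MAIN}
Let $(\rr,\pp)$ be a finite local principal ring of length $v$ with
$\rr/\pp\cong\F_q$. Let $A_1,\ldots,A_n,B_1,\ldots,B_r$ be nonempty subsets of
$\rr$, each consisting of elements pairwise incongruent modulo $\pp$. Let
$f_1,\ldots,f_r\in\rr[\bt]$ and $1\leq v_1,\ldots,v_r\leq v$. Then the set
\[
Z=\{x\in\bA \mid f_j(x)\in B_j \pmod{\pp^{v_j}} \text{ for all } 1\leq j\leq r\}
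\]
is empty or satisfies
\[
\#Z\ \geq\ M\Big(\sum_{j=1}^r(q^{v_j}-\#B_j)\deg f_j\Big).
\]
\end{thm}

\begin{thm}[{Clark \cite[Thm.~1.7]{Cl15}}]\label{DEDEKIND}
The same holds, with arbitrary positive integers $v_1,\ldots,v_r$, if $\rr$ is
replaced by a Dedekind domain $R$ and $\pp$ by a maximal ideal of $R$ with
$R/\pp\cong\F_q$.
\end{thm}

\noindent
We prove both in \S 2, without quoting any of the results above. In \S 3, which
is not needed for that proof, we remove the hypothesis that $\rr$ is principal.

\subsection{Comparison With Earlier Proofs}

The proof of Theorem \ref{MAIN} in \cite{Cl15} has three ingredients.
\begin{enumerate}
\item[(i)] The ring $\rr$ is lifted to a discrete valuation ring $R$, using
Hungerford's consequence \cite{Hu68} of the Cohen structure theorems.
\item[(ii)] A generalization of a lemma from \cite{AFK84} determines the least
valuation of a product over almost all residues modulo $\pp^{v_j}$, and when it
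is attained.
\item[(iii)] The Alon--F\"uredi Theorem is extended to rings with zero-divisors
and applied over an auxiliary ring $R/\pp^{c+1}$, where $c$ comes from (ii).
\end{enumerate}
Bishnoi, Clark, Potukuchi and Schmitt \cite{BCPS18} later found a short proof of
the extension in (iii). Combining it with (i) and (ii) gives the simplest earlier
proof known to us. Our proof dispenses with (i) and (ii), and it counts points
only over the field $\F_q$.

We return to the strategy of Schanuel \cite{Sc74} and Brink \cite{Br11}, also
followed in \cite{CFS17}, of trading a congruence modulo $\pp^w$ for congruences
modulo $\pp$. Those papers treat the output set $\{0\}$, and they divide by $\pi$
using an operator built from a lift of Frobenius in characteristic zero
\cite[\S 2.3]{CFS17}. Our contribution consists of two observations.

First, no operator is needed. Any polynomial whose \emph{values} on $\bA$ are
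divisible by $\pi$ can be divided by $\pi$ on $\bA$ without raising its degree.
This works in the finite ring itself, and it is just the empty case of the count
that has to be made anyway. Second, one should divide $\prod_{c\in S}(f-c)$,
where $S$ is a complete set of residues modulo $\pp$ \emph{containing the output
set}. Then the output set disappears after one step.

The count itself, Lemma \ref{GRID}, is not new. Reduction of a polynomial on a
grid goes back to Chevalley \cite{Ch35}. The induction on variables is that of
Schwartz \cite{Sc80}, used for the Alon--F\"uredi Theorem in \cite{BCPS18}, and
the resulting estimate is the footprint bound of coding theory (see \cite{GT13}).
We include the proof.

\section{Proof of the Main Theorem}

\subsection{A Dichotomy for Polynomials on a Grid}

\begin{lemma}\label{GRID}
Let $(\rr,\pp)$ be a local ring, let $A_1,\ldots,A_n\subset\rr$ satisfy
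Condition~(F), and let $P\in\rr[\bt]$ have degree at most $D$. Put
$U=\{x\in\bA\mid P(x)\notin\pp\}$.
\begin{enumerate}
\item[a)] If $U=\varnothing$, then $P$ agrees on $\bA$ with a polynomial of
degree at most $D$ all of whose coefficients lie in $\pp$.
\item[b)] If $U\neq\varnothing$, then $\#U\geq M(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monic polynomial $\prod_{c\in A_i}(t_i-c)$ vanishes on $\bA$, so on $\bA$ we
may rewrite $t_i^{a_i}$ in terms of lower powers of $t_i$. This does not raise
the total degree. Hence we may assume that $\deg_{t_i}P<a_i$ for all $i$.

Let $\overline{P}$ be the image of $P$ over the field $\rr/\pp$, and identify
each $A_i$ with its image in that field. If $\overline{P}=0$, then all
coefficients of $P$ lie in $\pp$ and $U=\varnothing$. Otherwise, let
$t_1^{e_1}\cdots t_n^{e_n}$ be the lexicographically largest monomial of
$\overline{P}$. Since $e_i<a_i$ and $\sum e_i\leq D$, both parts follow once we
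show that $\overline{P}$ is nonzero at $\prod_{i}(a_i-e_i)$ or more points of
$\bA$.

We induct on $n$, the case $n=0$ being trivial. The coefficient of $t_1^{e_1}$ in
$\overline{P}$ has largest monomial $t_2^{e_2}\cdots t_n^{e_n}$, so it is nonzero
at $\prod_{i\geq 2}(a_i-e_i)$ or more points of $A_2\times\cdots\times A_n$. At
each of them $\overline{P}$ becomes a nonzero polynomial of degree $e_1$ in
$t_1$, which is nonzero at $a_1-e_1$ or more elements of $A_1$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $f\in\rr[\bt]$ have degree $d$, let $B\subset\rr$ satisfy Condition (F), and
let $1\leq w\leq v$. We claim that there is $u\in\rr[\bt]$ with
$\deg u\leq(q^w-\#B)d$ such that, for all $x\in\bA$,
\[
u(x)\notin\pp\iff f(x)\in B\pmod{\pp^w}.
\]
The theorem follows: choose such a $u_j$ for each $(f_j,B_j,v_j)$, and apply
Lemma \ref{GRID}b) to $P=u_1\cdots u_r$, for which $U=Z$.

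We prove the claim by induction on $w$. Enlarge $B$ to a complete set $S$ of
residues modulo $\pp$, and put
\[
g=\prod_{c\in S\setminus B}(f-c).
\]
Then $g(x)\notin\pp$ if and only if $f(x)\in B\pmod{\pp}$. So for $w=1$ we take
$u=g$.

Let $w\geq2$. All values of $\prod_{c\in S}(f-c)$ lie in $\pp=(\pi)$. By
Lemma \ref{GRID}a), there is $h\in\rr[\bt]$ with $\deg h\leq qd$ and
\[
\prod_{c\in S}(f(x)-c)=\pi h(x)\quad\text{for all }x\in\bA.
\]
Fix $x\in\bA$, and let $s$ be the element of $S$ congruent to $f(x)$ modulo
$\pp$. The factors with $c\neq s$ are units, so $\pi h(x)$ is a unit multiple of
$f(x)-s$. Using \eqref{CANCEL}, we get
\begin{align*}
f(x)\in B \pmod{\pp^w}
&\iff s\in B\ \text{ and }\ f(x)-s\in\pp^w\\
&\iff g(x)\notin\pp\ \text{ and }\ h(x)\in\pp^{w-1}.
\end{align*}
Let $u'$ be the polynomial that the induction hypothesis provides for
$(h,\{0\},w-1)$. Then $u=gu'$ satisfies the required equivalence, and
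\[
\deg u\leq(q-\#B)d+(q^{w-1}-1)qd=(q^w-\#B)d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{DEDEKIND}]
If $\pp\neq0$, put $v=\max v_j$ and apply Theorem \ref{MAIN} to $R/\pp^v$, a
finite local principal ring of length $v$. Passing to this quotient preserves the
sizes of the $A_i$, the $B_j$ and $Z$, and does not raise degrees. If $\pp=0$,
then $R=\F_q$, and Theorem \ref{MAIN} with all $v_j=1$ gives a bound that is at
least as strong.
\end{proof}

\begin{example}
Take $\rr=\Z/4\Z$, $\bA=\{0,1\}^n$, $f=t_1+\cdots+t_n$, $B=\{0\}$, $S=\{0,1\}$
and $w=2$. The polynomial $f(f-1)$ is not divisible by $2$, but on $\bA$ it
equals $2h$ with $h=\sum_{i<j}t_it_j$. The proof produces $u=(f-1)(h-1)$. This
expresses the fact that an integer $k$ is divisible by $4$ exactly when $k$ and
$\binom{k}{2}$ are both even.
\end{example}

\section{An Application of the Method}

\subsection{Non-Principal Rings}

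A local ring that is not principal is not a quotient of a discrete valuation
ring, so step (i) of \S 1.4 is unavailable for it. Our argument adapts, with a
composition series in place of the powers of $\pi$.

\begin{thm}\label{LOCAL}
Let $(\rr,\pp)$ be any finite local ring. Let
$A_1,\ldots,A_n,B_1,\ldots,B_r\subset\rr$ satisfy Condition (F), let
$I_1,\ldots,I_r\subset\pp$ be ideals, and let $f_1,\ldots,f_r\in\rr[\bt]$. Then
the number of $x\in\bA$ with $f_j(x)\in B_j\pmod{I_j}$ for all $j$ is $0$ or at
least
\[
M\Big(\sum_{j=1}^r\big(\#(\rr/I_j)-\#B_j\big)\deg f_j\Big).
\]
\end{thm}

\begin{proof}
Lemma \ref{GRID}a) holds for every ideal $J$: a polynomial whose values on $\bA$
lie in $J$ agrees on $\bA$ with one of no larger degree whose coefficients lie in
$J$. Indeed, once $\deg_{t_i}P<a_i$ for all $i$, the matrix taking coefficients to
values is the Kronecker product of the Vandermonde matrices of the $A_i$. These
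are invertible over $\rr$ by Condition (F).

Fix one condition $f(x)\in B\pmod I$. Let $X\subset\bA$ be its solution set, and
put $d=\deg f$ and $q=\#(\rr/\pp)$. As in \S 2.2, it suffices to find a
polynomial of degree at most $(\#(\rr/I)-\#B)d$ that takes unit values at exactly
the points of $X$ in $\bA$. Put $G=\prod_{b\in B}(f-b)$. At each point at most one
factor is a nonunit, so $X=\{x\in\bA\mid G(x)\in I\}$.

Choose a chain of ideals $\pp=J_1\supsetneq\cdots\supsetneq J_\ell=I$ that cannot
be refined. Each $J_k/J_{k+1}$ is a simple module, hence isomorphic to $\rr/\pp$,
so $\#(\rr/I)=q^\ell$. For $1\leq k\leq\ell$ we construct $u_k\in\rr[\bt]$ with
\[
\deg u_k\leq(q^k-\#B)d,\qquad (u_kG)(\bA)\subset J_k,\qquad
u_k(X)\subset\rr^\times.
\]
Then $u_\ell$ is the desired polynomial, since $u_\ell(x)\in\rr^\times$ forces
$G(x)\in I$.

For $u_1$ take the polynomial $g$ of \S 2.2. Given $u_k$ with $k<\ell$, pick
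$\theta\in J_k\setminus J_{k+1}$. Then $J_k=\theta\rr+J_{k+1}$, and
$\theta y\in J_{k+1}$ if and only if $y\in\pp$. By the first paragraph, there is
$h\in\rr[\bt]$ with $\deg h\leq q^kd$ and $u_kG\equiv\theta h\pmod{J_{k+1}}$ on
$\bA$. Put
\[
u_{k+1}=u_k(1-h^{q-1}).
\]
Its degree is at most $(q^k-\#B)d+(q-1)q^kd=(q^{k+1}-\#B)d$. On $\bA$ we have
$u_{k+1}G\equiv\theta(h-h^q)\equiv0\pmod{J_{k+1}}$. Finally, if $x\in X$, then
$G(x)\in I\subset J_{k+1}$, so $h(x)\in\pp$ and $u_{k+1}(x)$ is a unit.
\end{proof}

\begin{remark}
The word ``principal'' is missing from the statement of \cite[Thm.~1.6]{Cl15},
although it is the standing hypothesis there. Without it, $q^{v_j}$ has to be
replaced, as Theorem \ref{LOCAL} does by $\#(\rr/\pp^{v_j})$. For example, over
$\F_q[\epsilon_1,\ldots,\epsilon_n]/(\epsilon_1,\ldots,\epsilon_n)^2$ the
congruence $\sum\epsilon_it_i\equiv0\pmod{\pp^2}$ has exactly one solution in
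$\{0,1\}^n$, whereas $M(q^2-1)\geq2$ for $n\geq q^2$.
\end{remark}

\end{document}
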